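\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Can}{\mathfrak C}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}

\begin{document}

\title[Word length and distortion in $nV$]{Word length and distortion in higher-dimensional Thompson's groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burillo and Cleary showed that an element of $nV$ with $N$ carets has word length between $\log N$ and $N\log N$. We close this gap: up to constants, word length is the least number of carets and crossings in a strand diagram. We also estimate word length by Boolean circuit size, with optimal upper bounds, and within logarithmic factors when $n\ge3$. As applications, the distortion of $2V$ in $nV$ is exactly $\ell^2/\log\ell$ for $n\ge3$, and the distortion of $mV$ in $nV$ is at most $\ell\log\ell$ for $m\ge 3$. Finally, $3V$ contains $BS(1,3)$, and hence an exponentially distorted cyclic subgroup.
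\end{abstract}

\maketitle

\section*{Introduction}

Brin's groups $nV$ \cite{brin} rearrange the dyadic bricks of an $n$-dimensional Cantor cube. They are finitely presented \cite{hm}, and $1V$ is Thompson's group $V$. Burillo and Cleary \cite{bc} compared the word length $|x|$ with the number $N(x)$ of carets in a smallest tree-pair diagram. For $n\ge2$ they proved
$$\log N(x)\prec|x|\prec N(x)\log N(x),$$
and showed that both extremes occur. So $N(x)$ determines $|x|$ only up to an exponential. In $V$ the gap is logarithmic, by a theorem of Birget \cite{birget}. Burillo and Felipe \cite{bf} recently narrowed it, and asked for a quantity equivalent to word length in $V$.

We give two estimates. The first uses strand diagrams, in which carets of the two trees may alternate. Let $K(x)$ be the least number of carets and crossings in such a diagram, and $S(x)$ the least number of carets. Theorem \ref{main} says that
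$$|x|\sim K(x)\quad(n\ge1),\qquad S(x)\prec|x|\prec S(x)\log S(x)\quad(n\ge2).$$
Since $\log N\prec S\prec N$, this contains the Burillo--Cleary inequalities.

The second estimate lies deeper, because it allows any method of computing $x$, reversible or not. Let $C=C(x)$ be the size of the smallest Boolean circuits for $x$ and $x^{-1}$. Theorem \ref{circuits} says that
$$\frac{C}{\log C}\prec|x|\prec\begin{cases}C^2/\log C&\text{if }n=2,\\ C\log C&\text{if }n\ge3.\end{cases}$$
Both upper bounds are optimal. All three quantities are defined as minima, and we show that under a standard cryptographic assumption no efficiently computable quantity can replace them when $n\ge2$.

Birget related circuits polynomially to words in Thompson monoids and groups \cite{oneway,conp,monoid}. In the group case, a circuit is represented there by an auxiliary element with extra wires. To bound the length of a given element, one must remove the effect of a word on the points where the extra wires are not blank. We do this at a constant factor, by proving that $nV\times nV$ is undistorted in $nV$.

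Burillo and Cleary also showed that $V$ is exponentially distorted in $2V$. We find that $2V$ has distortion exactly $\ell^2/\log\ell$ in every higher $nV$, and that $mV$ has distortion at most $\ell\log\ell$ once $m\ge3$. Callard and Salo \cite{cs} found an element of infinite order in $2V$ with $|g^k|\prec\log^4k$. We obtain the optimal order $\log k$ in $nV$ for $n\ge3$, and $\log^2k/\log\log k$ in $2V$.

Three points remain open here: whether $mV$ is distorted at all in $nV$ for $3\le m<n$, whether the logarithm in the lower bound $C/\log C$ is needed, and whether $2V$ has an exponentially distorted cyclic subgroup.

\section{Background on the groups $nV$}

Let $\Can=\{0,1\}^{\mathbb N}$ and $X=\Can^n$. For an $n$-tuple $u$ of finite binary words and $p\in X$, let $up$ be the coordinatewise concatenation. The set $uX$ is a \emph{brick}. A single word, written before a point, is prefixed to the first coordinate. Thus $0X$ and $1X$ are the left and right halves of $X$.

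A \emph{table} is a finite list of \emph{rows} $u\to v$, where the bricks $uX$ are pairwise disjoint, and so are the bricks $vX$. It defines a \emph{prefix map} $up\mapsto vp$ between two clopen sets. The length changes $|v_i|-|u_i|$ at a point depend only on the map. The group $nV$ consists of the prefix maps with domain and range $X$, composed from right to left. For $m<n$, the subgroup $mV$ acts on the first $m$ coordinates. Any two nonempty clopen sets are related by a prefix map. Hence a prefix map whose domain and range are both proper extends to an element of $nV$.

We fix a finite symmetric generating set for each $nV$. We write $f\prec g$ if $f\le cg+c$ for a constant $c$ depending only on the dimensions and generating sets, and $f\sim g$ if $f\prec g\prec f$. In estimates, $\log t$ means $\log_2(t+2)$.

The \emph{depth} of a table is the length of its longest word, and $D(x)$ is the least depth of a table for $x$. Depth is subadditive under composition, so $D(x)\prec|x|$. Refining the domain to the full grid of depth $D(x)$, and then the range to the full grid of depth $2D(x)$, gives a tree-pair diagram. Hence $\log N(x)\prec D(x)$.

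\begin{lem}\label{brick}
If $u$ is a tuple of total length $r\ge1$, there is $\lambda_u\in nV$ with $\lambda_u(1p)=up$ for all $p$, and $|\lambda_u|\prec r$.
\end{lem}

{\it Proof:} For each of the $2n$ tuples $e$ of total length one, fix elements $\alpha_e$ and $\beta_e$ extending $1p\mapsto1ep$ and $1p\mapsto ep$. Write $u=e_1\cdots e_r$ and take $\beta_{e_1}\alpha_{e_2}\cdots\alpha_{e_r}$. \qed

\medskip
For $x,y\in nV$, define $x\oplus y$ by $0p\mapsto0x(p)$ and $1p\mapsto1y(p)$. This is a homomorphism $nV\times nV\to nV$, so $|x\oplus y|\prec|x|+|y|$. Reordering or rebracketing a bounded number of summands is conjugation by one of finitely many elements. We call this a \emph{rearrangement}; it changes word length by a bounded amount. Note that $1\oplus1=1$.

\section{Partially defined generators}

Our aim in this section is to show that words may use scratch space at no essential cost.

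\begin{lem}\label{half}
For every $n\ge1$, we have $|x|\prec|x\oplus1|$.
\end{lem}

{\it Proof:} Choose a row $u\to v$ for $x$ of depth at most $D(x)+1$, with neither tuple empty. The element $\lambda_v^{-1}x\lambda_u$ fixes $1X$ pointwise, so it equals $z\oplus1$ for some $z$. Now $z\oplus1=z\oplus(1\oplus1)$ is a rearrangement of
$$(z\oplus1)\oplus1=(\lambda_v\oplus1)^{-1}(x\oplus1)(\lambda_u\oplus1).$$
Therefore $|x|\prec|z\oplus1|+D(x)\prec|x\oplus1|+D(x)$. Finally, $D(x)\prec D(x\oplus1)\prec|x\oplus1|$. \qed

\begin{thm}\label{product}
For $n\ge2$, we have $|x\oplus y|\sim|x|+|y|$.
\end{thm}

{\it Proof:} Put $\nu(x)=\min_y|x\oplus y|$. By symmetry it suffices to prove $|x|\prec\nu(x)$. The function $\nu$ is subadditive and invariant under inversion, and $D(x)\prec\nu(x)\prec|x|$. Rearranging $(x\oplus y)\oplus(x\oplus y)$ shows that $\nu(x\oplus x)\prec\nu(x)$.

We start with a standard commutator trick. The elements $w=(x\oplus y)\oplus1$ and $w'=(1\oplus y)\oplus x$ are rearrangements of each other, and $w(w')^{-1}=(x\oplus1)\oplus x^{-1}$. By Lemma \ref{half},
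\begin{equation}\label{pair}
|x\oplus x^{-1}|\prec\nu(x).
\end{equation}
Next, for any $c\in nV$ put $e=(x\oplus x)\,c\,x^{-1}c^{-1}$. Then
$$(x\oplus x)\oplus x^{-1}=(ec\oplus1)(x\oplus x^{-1})(c^{-1}\oplus1).$$
Multiplying by $(1\oplus x^{-1})\oplus x$ gives $(x\oplus1)\oplus1$. So (\ref{pair}) and Lemma \ref{half} yield
\begin{equation}\label{double}
|x|\prec|e|+|c|+\nu(x).
\end{equation}

Let $c_d$ move the $d$-th letter of the first coordinate to the front. Let $\sigma$ move the first letter of the first coordinate to the front of the second coordinate, and let $\tau=c_2$. Then $c_d=(\tau\sigma^{-1})^{d-1}\sigma^{d-1}$, so $|c_d|\prec d$. We apply (\ref{double}) with $c=c_d$ and $d=D(x)+1$, so that $|c|\prec\nu(x)$.

Call an element \emph{level} if all its length changes are zero. If $x$ is level, it neither reads nor moves the $d$-th letter, so $c\,x\,c^{-1}=x\oplus x$ and $e=1$. Hence $|x|\prec\nu(x)$ for all level elements.

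For arbitrary $x$, the element $e$ is level. Indeed, let $u\to v$ be a row in a table for $x$ of depth less than $d$, let $p\in vX$, and let $\epsilon$ be a letter. Then $c^{-1}(\epsilon p)\in vX$, and $x^{-1}$ replaces $v$ by $u$. Applying $c$ gives a point $\epsilon'p'$ with $p'\in uX$, and $x\oplus x$ replaces $u$ by $v$. The length changes cancel. Consequently $|e|\prec\nu(e)\prec\nu(x)$, and (\ref{double}) completes the proof. \qed

\begin{defn}
The \emph{elementary maps} are the generators of $nV$, the maps $p\mapsto0p$ and $p\mapsto1p$, and their inverses. A \emph{program} of \emph{cost} $\ell$ is a composition of $\ell$ elementary maps. It \emph{performs} a partial map $f$ if it agrees with $f$ on the whole domain of $f$.
\end{defn}

Programs are injective, and the inverse of a program is a program of the same cost.

\begin{cor}\label{programs}
Let $n\ge2$. If $x\in nV$ is performed at cost $\ell$, then $|x|\prec\ell$.
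\end{cor}

{\it Proof:} For each elementary $f$, fix an element of $nV$ extending $0p\mapsto0f(p)$. The product of these elements along the program sends $0p$ to $0x(p)$ for every $p$. It therefore has the form $x\oplus y$, and Theorem \ref{product} applies. \qed

\begin{lem}\label{tables}
Let $d\ge1$. For tuples $u,v$ of depth at most $d$, the involution that exchanges $0up$ with $1vp$ and fixes all other points has length $O(d)$. A table with $M$ rows and depth $d$ can be performed at cost $O(Md)$, and hence at cost $2^{O(d)}$.
\end{lem}

{\it Proof:} If neither tuple is empty, conjugate the involution $01p\leftrightarrow11p$ by $\lambda_u\oplus\lambda_v$. Otherwise use the product of the involutions for $(u0,v0)$ and $(u1,v1)$. To perform a table, prefix a $0$, apply the involutions for its rows, which have disjoint supports, and delete the leading $1$. There are at most $2^{nd}$ rows. \qed

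\section{Word length and strand diagrams}

We use the strand diagrams of Belk and Matucci \cite{belk,bm}, with $n$ types of carets. A diagram begins and ends with one strand, and consists of a sequence of \emph{moves} on an ordered row of strands. A move is a split of one strand into two, a merge of two adjacent strands, or a crossing of two adjacent strands. Splits and merges are the \emph{carets}, and each has a type $i\in\{1,\dots,n\}$.

A point of $X$ travels along the strands. At a split of type $i$, it loses the first letter of its $i$-th coordinate, and goes left if the letter is $0$ and right otherwise. A merge does the inverse. In this way a diagram represents an element of $nV$.

\begin{defn}
Among the strand diagrams representing $x$, let $K(x)$ be the least number of moves and $S(x)$ the least number of carets.
\end{defn}

A tree-pair diagram is a strand diagram in which all splits precede all merges, so $S(x)\le2N(x)$. The routes through a diagram give the rows of a table, so $\log N(x)\prec D(x)\le S(x)$. For the group $F$, a linear relation between strand diagrams and word length appears in \cite{bm2}.

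\begin{thm}\label{main}
For every $n\ge1$ and $x\in nV$,
$$|x|\sim K(x).$$
If $n\ge2$, then also $S(x)\prec|x|\prec S(x)\log S(x)$.
\end{thm}

{\it Proof:} Concatenating diagrams for the generators gives $S(x)\le K(x)\prec|x|$.

Consider the diagrams for $x$ with $s=K(x)$ moves, and let $j_t$ be the number of strands to the left of the $t$-th move. Choose a diagram with $(j_1,\dots,j_s)$ lexicographically least. If $j_{t+1}\le j_t-2$, then move $t+1$ involves only strands to the left of move $t$. The two moves could then be interchanged, lowering the sequence. Hence $j_{t+1}\ge j_t-1$ for all $t$. Since $j_1=j_s=0$, we get $\sum|j_{t+1}-j_t|\le2s$.

Add infinitely many idle strands on both sides, and number the strands by consecutive integers, with the leftmost true strand numbered $0$. Relative to a cursor at $j$, encode the point $p$ on strand $r$ as
$$1\,1^{r-j}\,0\,p\quad(r\ge j),\qquad 0\,1^{j-1-r}\,0\,p\quad(r<j).$$
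Advancing the cursor is the fixed element with rows $11\to1$, $10\to00$, $0\to01$. A move at the cursor is also one of finitely many elements. A crossing exchanges $10p$ and $110p$. A split of type $i$ has rows
$$0\to0,\qquad10e_0\to10,\qquad10e_1\to110,\qquad11\to111,$$
where $e_\epsilon$ is the letter $\epsilon$ in coordinate $i$, and a merge is its inverse. Following the diagram with the cursor thus gives a word of length $O(s)$. It acts as $x$ on strand $0$ and trivially on the others, so it equals $1\oplus(x\oplus1)$. Lemma \ref{half} gives $|x|\prec s$.

Now take a diagram with $S=S(x)$ carets and forget its crossings. It has $O(S)$ edges, to which we give distinct binary addresses of a common length $O(\log S)$. Encode the point $p$ on the edge with address $a$ as $0ap$. Suppose that a split of type $i$ has incoming edge $a$ and outgoing edges $b_0,b_1$. Exchange $0aX$ with $1X$. Apply the fixed element with rows $0\to0$ and $1e_\epsilon\to1\epsilon$. Then exchange $1\epsilon X$ with $0b_\epsilon X$ for $\epsilon=0,1$. This carries out the split without disturbing the other edges, and costs $O(\log S)$ by Lemma \ref{tables}. Merges are inverse to splits. Prefixing the first address and deleting the last one, we perform $x$ at cost $O(S\log S)$. Corollary \ref{programs} finishes the proof. \qed

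\section{Word length and circuits}

We code words of varying length by lists of \emph{pairs}. A letter $\epsilon$ is coded by the pair $1\epsilon$, and the list is filled to a prescribed length with blank pairs $00$ at the end. The first letter of a pair is its \emph{flag}.

Let $d\ge\max(1,D(x))$. For each tuple $u$ of words of length $d$, the element $x$ has a row $u\to v$, and $|v_i|\le2d$. Let $f_{x,d}(u)$ be the list of the codes of $v_1,\dots,v_n$, each with $2d$ pairs. This is a Boolean function.

\begin{defn}
Let $C(x)$ be the least total size of two Boolean circuits computing $f_{x,d}$ and $f_{x^{-1},d}$, over all such $d$. Gates have at most two inputs, and size counts gates, inputs and outputs.
\end{defn}

\begin{thm}\label{circuits}
Let $n\ge2$ and $x\in nV$, and put $C=C(x)$. Then $C/\log C\prec|x|$. Moreover, $|x|\prec C\log C$ if $n\ge3$, and $|x|\prec C^2/\log C$ if $n=2$.
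\end{thm}

The proof needs four lemmas. Assume first that $n\ge3$. A \emph{register} is a word at the front of the first coordinate, whose length does not depend on the point. The following operations cost $O(R)$ when the words involved have length at most $R$. In each, the individual steps are fixed prefix maps, of bounded cost by Lemma \ref{tables}.
\begin{enumerate}
\item \emph{Moving} a word from the front of one coordinate to the front of another. This reverses it, so a round trip through three coordinates reverses it in place.
\item \emph{Extracting} the letters in prescribed positions and putting them in front, in order. Deal the letters onto coordinates $2$ and $3$, and take the two piles back. The inverse operation \emph{merges} two words in a prescribed pattern.
\item Making bounded injective \emph{substitutions} at prescribed places, while the register is moved to another coordinate and back. Examples are inserting or deleting a known letter, and deleting one of two adjacent equal letters.
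\item \emph{Unloading} a list of pairs onto coordinate $i$. Move the register between two coordinates other than $i$, so that the pairs pass from last to first. Each pair $1\epsilon$ prefixes $\epsilon$ to coordinate $i$, and every pair leaves just its flag in the register. Then return the register to the first coordinate.
\item \emph{Compacting} a list of pairs, that is, moving its blank pairs to the end. Make two passes as in (4), with $i=1$. The first prefixes $00$ for each blank pair and leaves the list unchanged. The second prefixes each nonblank pair, and leaves just the flags. The register then holds the compacted list and the old flags.
\end{enumerate}

Say that a Boolean function $f$ is \emph{computed at cost $T$} if a program of that cost performs
$$(up_1,p_2,p_3,\dots)\longmapsto(f(u)p_1,\,p_2,\,\gamma(u)p_3,\dots),$$
where the \emph{garbage} $\gamma(u)$ has length independent of $u$. This length is $O(T)$. The next lemma adapts Bennett's method for erasing garbage \cite{bennett}.

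\begin{lem}\label{bennett}
Let $n\ge3$. If $f_{x,d}$ and $f_{x^{-1},d}$ are computed at cost $T$, then $x$ is performed at cost $O(T+d)$.
\end{lem}

{\it Proof:} Suppose that a register $r$ of length $O(T+d)$ stands before a point $p$. Take the first $d$ letters of each coordinate of $p$ into the register, and bring them to the front. Compute $f_{x,d}$, move the garbage into the register, and unload the $n$ codes onto their coordinates. At cost $O(T+d)$, this performs
$$P:\ r\,p\longmapsto r\,\gamma(p)\,x(p).$$
Here $\gamma(p)$ consists of the garbage and the flags; it has fixed length and does not depend on $r$. In the same way we perform $Q:r\,q\mapsto r\,\delta(q)\,x^{-1}(q)$. With $q=x(p)$, applying $P$, $Q$ and $P$ gives
$$p\longmapsto\gamma(p)\,q\longmapsto\gamma(p)\delta(q)\,p\longmapsto\gamma(p)\delta(q)\gamma(p)\,q.$$
Interleave the two copies of $\gamma(p)$ and delete one of them, obtaining $\delta(q)\gamma(p)\,q$. Then $P^{-1}$ gives $\delta(q)\,p$, and $Q^{-1}$ gives $q$. \qed

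\medskip
Circuits were evaluated on tapes by recursive sorting in \cite{pip}. We use the same idea.

\begin{lem}\label{evaluate}
Let $n\ge3$. A function with a circuit of size $s$ is computed at cost $O(s\log s)$.
\end{lem}

{\it Proof:} By adding $O(s)$ gates that copy, pass on or discard a value, we may assume that each wire has one source and one target, that each gate meets boundedly many wires, and that no wire joins an input directly to an output. Order the gates topologically, with the outputs last. Lists of wires will be sorted by target.

For an interval $J$ of gates, consider the function taking the values on the wires entering $J$ to the values on the wires leaving $J$. For a single gate it is computed at bounded cost, with the inputs kept as garbage. Otherwise divide $J$ into halves $J_1,J_2$. The wires entering $J_1$ are at the front, so we can run $J_1$. Merge its results with the remaining wires. Now the wires entering $J_2$ are at the front. Run $J_2$ and merge again. The merges cost $O(|J|)$, so the total cost is $O(s\log s)$. The inputs are sorted at the start by merge sort, within the same bound. \qed

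\medskip
For $n=2$ we regard a point as a tape with a head, as in \cite{bb}. The first coordinate runs leftwards from the head, and the second runs rightwards. Let $\rho=\sigma^{-1}$, which moves the head one place to the right. A register lies immediately to the left of the head. Dragging it along letter by letter is expensive, but the position of the head can carry it instead.

\begin{lem}\label{carry}
Let $n=2$. The map $r\,p\mapsto r\,\rho^L(p)$, for registers $r$ of length $b$, is performed at cost $O(L+2^{2b})$.
\end{lem}

{\it Proof:} Put $M=2^b$ and $E=10^M1$, and identify $r$ with an integer in $[0,M)$. Mark the head by a bar, and let $w$ be the $L$ letters to its right. We perform
\begin{align*}
r\,|\,w&\longmapsto r\,|\,w\,E\longmapsto 10^r\,|\,0^{M-r}1\,w\,E\\
&\longmapsto E\,w\,10^r\,|\,0^{M-r}1\longmapsto E\,w\,r\,|\longmapsto w\,r\,|\,.
\end{align*}
In the first and last steps, the head goes to insert or delete $E$ and comes back, at cost $O(L+M)$. The second and fourth steps are given by a table with $M$ rows and depth $O(M)$, and its inverse. The third step is $\rho^{L+M+2}$, whatever the value of $r$. \qed

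\medskip
By a \emph{remote gate} of range $\ell$ we mean a permutation of $\{0,1\}^3$ applied to three of the first $\ell$ letters of the first coordinate.

\begin{lem}\label{simulate}
Let $x\in2V$ and $n\ge3$. Suppose that, in dimension $n$, the element $x$ is performed by a bounded number of stages. Suppose each stage is either a program of cost at most $\ell$, or a sequence of at most $\ell$ remote gates of range $\ell$. Then $|x|_{2V}\prec\ell^2/\log\ell$.
\end{lem}

{\it Proof:} Cut the stages into $O(\ell/B)$ batches of at most $B=\lceil\eta\log\ell\rceil$ operations. We use a register of length $O(B)$, filled with zeros between batches, and prefix maps of depth $O(B)$, which we call \emph{local}. Take the constant $\eta>0$ small enough. Then a local map costs $O(\sqrt\ell)$ by Lemma \ref{tables}, and carrying the register $L$ places in either direction costs $O(L+\sqrt\ell)$ by Lemma \ref{carry}.

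We follow the point $(p_1,p_2,0^\infty,\dots,0^\infty)$ through the stages. There is $L=O(\ell)$ such that no coordinate $i\ge3$ ever has a $1$ beyond position $L$. Let $z_i$ be the first $L$ letters of that coordinate. We represent the current point in dimension two by $(p_1,\,z_3\cdots z_np_2)$. The blocks $z_i$ are zero at the beginning and at the end, so they can be inserted and deleted at cost $O(\ell)$. By Corollary \ref{programs}, it remains to perform each batch at cost $O(\ell)$.

A batch of remote gates involves at most $3B$ fixed positions. Walk past them with the register, swapping their letters into it. Apply the batch as a local map, and walk back, swapping the letters out. This costs $O(\ell+B\sqrt\ell)=O(\ell)$.

A batch of elementary maps has a table of depth $b=O(B)$, and we may assume $b\le L$. Number its rows. We proceed in three steps.

First, walk to the beginning of each of $z_3,\dots,z_n,p_2$ and return, adding the first $b$ letters of all $n$ coordinates, modulo $2$, to one part of the register. A local map then writes the number of the applicable row $u\to v$ in another part. Repeating the walk clears the first part.

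Second, replace $u_1$ by $v_1$ behind the register, and treat $z_3,\dots,z_n$ in turn. At the beginning of $z_i$, replace $u_i$ by $v_i$ and carry the register $L$ places to the right. The block now has length $L+\delta$, where $\delta=|v_i|-|u_i|$, so its end is within $b$ places of the head. A local map restores its length to $L$, by deleting or inserting final zeros, and leaves the head at its end. On reaching $p_2$, replace $u_2$ by $v_2$ and return. These local maps are injective because the row number stays in the register.

Third, the row number is also determined by the new point. We erase it by running the first step backwards for the inverse table. In all, the batch takes a bounded number of local maps and of walks of length $O(\ell)$. \qed

\medskip
{\it Proof of Theorem \ref{circuits}:} Pippenger and Fischer \cite{pf} proved that $T$ steps of a multitape Turing machine can be simulated by a circuit of size $O(T\log T)$. Given a word of length $\ell$ for $x$, such a machine evaluates $f_{x,d}$, with $d=O(\ell)$, in $O(\ell)$ steps: it keeps one coordinate on each tape and applies the generators in turn. Fixing the word as part of the circuit, and doing the same for $x^{-1}$, we get $C\prec\ell\log\ell$. This is the lower bound.

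For $n\ge3$, the upper bound follows from Lemmas \ref{bennett} and \ref{evaluate} and Corollary \ref{programs}, since $d\le C$.

For $n=2$, regard $x$ as an element of $3V$, which changes $C$ by at most a constant factor. We now evaluate a circuit differently. Insert $O(C)$ zeros. Use one remote gate to write the value of each gate, and of each output, in place of a zero. Then extract the outputs and move the rest to the garbage. The construction in Lemma \ref{bennett} uses five such evaluations or their inverses, and its other steps cost $O(C)$. So Lemma \ref{simulate} applies with $\ell=O(C)$. \qed

\section{Optimality of the estimates}

The element $\sigma^k$ has depth $k$, so $S$, $C$ and word length are all equivalent to $k$ for it. Thus the lower bound $S$ is attained, and the lower bound $C/\log C$ is optimal up to its logarithm.

Next consider the $(2^k)!$ elements that permute the prefixes of length $k$ in the first coordinate. By counting, most have length $\succ k2^k$. All have $S\prec2^k$. They also have $C\prec2^k$, since every Boolean function of $k$ variables has a circuit of size $O(2^k/k)$ \cite{wegener}. Hence the upper bounds $S\log S$ and $C\log C$ are optimal.

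The bound $C^2/\log C$ needs a different argument. Write $\tilde v$ for the reverse of a word $v$, and define $x_k\in2V$ by
$$x_k(a\,p_1,\ v\,p_2)=(a\,\tilde v\,p_1,\ p_2),\qquad|a|=|v|=k.$$
Clearly $C(x_k)\sim k$. Also $|x_k|_{3V}\prec k$: move $a$ to the third coordinate, move $v$ to the first, and bring $a$ back. The following proof is a form of Hennie's crossing sequence argument \cite{hennie}. For graph separators in lower bounds for two pushdown stores, see \cite{msst}.

\begin{thm}\label{lower}
We have $|x_k|_{2V}\sim k^2/\log k$.
\end{thm}

{\it Proof:} The upper bound follows from Lemma \ref{simulate}. For the lower bound, let $\ell=|x_k|_{2V}$ and $m=\lceil\ell/\log\ell\rceil$. Write $x_k=g_m\cdots g_1$, and fix tables of depth $O(\log\ell)$ for the $g_t$. We use the $2^{2k-1}$ inputs $(a0^\infty,v0^\infty)$ in which the last letter of $a$ differs from the first letter of $v$.

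On a given input, step $t$ applies one row of $g_t$. It \emph{deletes} the letters on the left side of the row, and then \emph{writes} those on the right side. Give the initial letters of each coordinate the addresses $1,2,\dots$. A letter keeps its address until it is deleted, and after step $t$ coordinate $i$ occupies the addresses greater than some integer $h_t^i$. Put $h_t=(h_t^1,h_t^2)$. Then $h_m=(-k,k)$, so every initial letter of $v$ is deleted. The letter at address $k$ of the first coordinate changes. Hence every initial letter of $a$ is deleted, and every final letter of $a\tilde v$ is written by some step.

Form a graph $\Gamma$ on $\{1,\dots,m\}$. Join consecutive steps, and join two steps if one deletes a letter written by the other. Let $A$ and $W$ be the sets of steps deleting an initial letter of $a$ and of $v$, respectively. Let $A'$ and $W'$ be the sets of steps writing a final letter of $a$ and of $\tilde v$.

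Place the steps in order on the horizontal midline of a rectangle. Draw each letter that is ever written or deleted as an arc, above the line for the first coordinate and below it for the second. The arc starts at the step writing the letter, or on the left side if it is initial. It ends at the step deleting the letter, or on the right side if there is none. Of two letters present together in one coordinate, the one with larger address is written no later and deleted no earlier. So the arcs can be drawn without crossings, with larger addresses further from the line. Clockwise around the boundary we meet the initial letters of $v$, the initial letters of $a$, the final letters of $\tilde v$, and the final letters of $a$. By planarity, every path in $\Gamma$ from $W$ to $W'$ meets every path from $A$ to $A'$.

By Menger's theorem, either at most $\sqrt m$ vertices meet all paths from $W$ to $W'$, or there are more than $\sqrt m$ disjoint such paths. In the latter case one of the paths has fewer than $\sqrt m$ vertices. So there is a set $Z$ of at most $\sqrt m$ steps which either (i) separates $W$ from $W'$, or (ii) separates $A$ from $A'$. In case (i), color red the components of $\Gamma-Z$ that meet $W'$, and color the others blue. No step of $W$ is red and no step of $W'$ is blue. In case (ii), do the same with $A$ and $A'$.

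The \emph{record} of the input consists of the case, the set $Z$, the coloring, and, for each $t\in Z$, the row used and the value $h_t$. The color is constant on each interval of steps outside $Z$. So there are $2^{O(\sqrt m\log\ell)}$ possible records.

Suppose two inputs have the same record, of case (i), and the same word $a$. We show by induction that at each nonblue step $t$ the two runs use the same row and have the same $h_t$. For $t\in Z$ this is in the record. If $t$ is red, then $t=1$ or step $t-1$ is not blue, so $h_{t-1}$ agrees. If the rows differed, their domain bricks would be disjoint. The two runs would then delete different letters from some common address at step $t$. In each run, that letter is initial or was written by a neighbor of $t$, which is not blue. By induction, the earlier nonblue steps write the same letters at the same addresses in both runs. If any of them writes at this address, then in both runs the deleted letter is the one written by the last of them. Otherwise the letter is initial in both runs, and it is not part of $v$ because $t\notin W$. Either way the two letters agree, a contradiction.

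The final letters of $\tilde v$ are written by nonblue steps, so they also agree. Thus in case (i) the record and $a$ determine $v$. In the same way, in case (ii) the record and $v$ determine $a$. Each record therefore belongs to at most $2^k$ inputs, and there must be at least $2^{k-1}$ records. This gives $k^2\prec m\log^2\ell\prec\ell\log\ell$, so $\ell\succ k^2/\log k$. \qed

\medskip
The Burillo--Cleary inequalities determine word length within a factor of order $N$. Conditionally, no efficient algorithm does much better.

\begin{cor}
Assume that there are one-way functions secure against circuits of polynomial size. Let $n\ge2$ and $\varepsilon>0$. No polynomial-time algorithm, given a tree-pair diagram for $x\in nV$ with $M$ leaves, returns for all large $M$ a number between $|x|$ and $M^{1-\varepsilon}|x|$.
\end{cor}

{\it Proof:} The assumption gives pseudorandom functions \cite{ggm,hill}. As in \cite{rr}, it follows that for no $\delta>0$ can a polynomial-time test, on truth tables of every large length $2^k$, accept all functions with circuits of size $2^{\delta k}$ and reject half of all functions.

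For $f:\{0,1\}^k\to\{0,1\}$, let $x_f$ add $f(u)$ modulo $2$ to the letter following the prefix $u$ in the first coordinate. The truth table gives a diagram for $x_f$ with $M=2^{k+1}$ leaves. If $f$ has a circuit of size $2^{\delta k}$, then $|x_f|\prec M^{2\delta}$ by Theorem \ref{circuits}. By counting, $|x_f|\succ M$ for at least half of all $f$. With $\delta<\varepsilon/2$, the algorithm would provide a forbidden test. \qed

\section{Distortion}

For $m<n$, let $\Delta_{m,n}(\ell)$ be the largest value of $|x|_{mV}$ among the $x\in mV$ with $|x|_{nV}\le\ell$. The function $\Delta_{1,n}$ is exponential. The lower bound is in \cite{bc}, and the upper bound follows from $\log N\prec D$ and Birget's estimate in $V$. In higher dimensions the behavior is quite different.

\begin{thm}\label{distortion}
For $n\ge3$ we have $\Delta_{2,n}(\ell)\sim\ell^2/\log\ell$. For $3\le m<n$ we have $\Delta_{m,n}(\ell)\prec\ell\log\ell$.
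\end{thm}

{\it Proof:} The first statement follows from Lemma \ref{simulate} and Theorem \ref{lower}, since $|x_k|_{nV}\prec k$.

The second is a version of the simulation of Hennie and Stearns \cite{hs}. Let $\kappa\ge1$ bound the depth of the generators of $nV$. Let $w$ be a word in them of length $\ell$, padded with identities so that $\ell$ is a power of $2$, and put $d=\kappa\ell$. We claim that $f_{w,d}$ is computed in dimension $m$ at cost $O(\ell\log\ell)$. For $\ell=1$ the cost is bounded.

For $\ell>1$, divide $w=w_2w_1$ into halves, and likewise each input word $u_i=u_i'u_i''$. Compute $f_{w_1,d/2}(u')$, obtaining codes of words $v_i'$. Turn $u_i''$ into pairs, append it to the code of $v_i'$, and compact. This gives the code of $v_i'u_i''=y_iz_i$, where $|y_i|=d/2$. Delete the flags of $y_i$, which all equal $1$. Compute $f_{w_2,d/2}(y)$, append the codes of the $z_i$, and compact again. The result is $f_{w,d}(u)$. The old flags left by each compaction are moved to the garbage. Apart from the two recursive calls, the cost is $O(\ell)$, which proves the claim.

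If $w$ represents $x\in mV$, we compute $f_{x,d}$ by supplying zeros for the last $n-m$ input words and moving the last $n-m$ codes to the garbage. The same holds for $x^{-1}$. Lemma \ref{bennett} and Corollary \ref{programs} give $|x|_{mV}\prec\ell\log\ell$. \qed

\medskip
We end with cyclic subgroups. The element below is adapted from the SMART machine of Cassaigne, Ollinger and Torres-Avil\'es \cite{smart}, which Callard and Salo also used. The machine has a threefold recursive structure, and the third coordinate lets us turn that structure into a conjugacy.

\begin{thm}
There are $g\in2V$ of infinite order and $h\in3V$ such that $hgh^{-1}=g^3$. Hence $BS(1,3)$ embeds in $nV$ for every $n\ge3$, and
$$|g^k|_{nV}\prec\log k\quad(n\ge3),\qquad|g^k|_{2V}\prec\frac{\log^2k}{\log\log k}.$$
\end{thm}

{\it Proof:} Identify $\{0,1,2\}^{\mathbb N}$ with $\Can$ by the prefix code $0,10,11$. Let $Y$ consist of the symbols $\sA_\pm(\alpha,\beta)$ and $\sB_\pm(\alpha,\beta)$, where $\alpha,\beta$ are ternary sequences. We require $\alpha$ to begin with a nonzero letter in $\sA_+$ and $\sB_-$, and $\beta$ to begin with a nonzero letter in $\sA_-$ and $\sB_+$. As a disjoint union of four clopen subsets of $\Can^2$, the space $Y$ can be identified with $\Can^2$ by a prefix map.

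The \emph{mirror} involution changes the sign and exchanges $\alpha$ with $\beta$. All our maps commute with it, so we define them only on positive symbols. Define $\phi_0,\phi_1,\phi_2:Y\to Y$ by
$$\begin{array}{c|ccc}
y&\phi_0y&\phi_1y&\phi_2y\\ \hline
\sA_+(\alpha,\beta)&\sA_+(\alpha,0\beta)&\sA_-(\alpha,1\beta)&\sB_+(\alpha,1\beta)\\
\sB_+(\alpha,\beta)&\sA_+(2\alpha,\beta)&\sB_-(2\alpha,\beta)&\sB_+(0\alpha,\beta)
\end{array}$$
Let $s,t$ range over $\{1,2\}$. The positive symbols in the images are
\begin{gather*}
\sA_+(s\alpha,0\beta),\quad\sA_+(1\alpha,t\beta),\quad\sA_+(2\alpha,t\beta),\\
\sB_+(0\alpha,t\beta),\quad\sB_+(s\alpha,1\beta),\quad\sB_+(s\alpha,2\beta),
\end{gather*}
each obtained once. So the $\phi_i$ are injective and their images partition $Y$.

Define $g$ by the first two columns of the following table.
$$\begin{array}{ll|ll}
y&gy&\phi_2y&g\phi_2y=\phi_0gy\\ \hline
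\sA_+(s\alpha,0\beta)&\sA_-(s\alpha,1\beta)&\sB_+(s\alpha,10\beta)&\sA_-(0s\alpha,1\beta)\\
\sA_+(s\alpha,t\beta)&\sB_-(s\alpha,t\beta)&\sB_+(s\alpha,1t\beta)&\sA_-(s\alpha,2t\beta)\\
\sB_+(s\alpha,2\beta)&\sB_-(s\alpha,0\beta)&\sB_+(0s\alpha,2\beta)&\sA_-(s\alpha,20\beta)\\
\sB_+(0\alpha,2\beta)&\sA_-(\alpha,20\beta)&\sB_+(00\alpha,2\beta)&\sA_-(0\alpha,20\beta)\\
\sB_+(\alpha,10\beta)&\sA_-(0\alpha,1\beta)&\sB_+(0\alpha,10\beta)&\sA_-(00\alpha,1\beta)\\
\sB_+(\alpha,1t\beta)&\sA_-(\alpha,2t\beta)&\sB_+(0\alpha,1t\beta)&\sA_-(0\alpha,2t\beta)
\end{array}$$
The first column partitions the positive symbols and the second partitions the negative ones, so $g\in2V$. The first two rows give $g\phi_0=\phi_1$. The mirrors of the second and third rows give $g\phi_1=\phi_2$. The last two columns verify that $g\phi_2=\phi_0g$. It follows that $g^3\phi_i=\phi_ig$ for each $i$.

Define $h\in3V$ by $h(y,i\gamma)=(\phi_iy,\gamma)$, with $\gamma$ a ternary sequence. Then $g^3h=hg$. The element $g$ permutes the three sets $\phi_iY$ cyclically. If it had finite order $q$, then $3$ would divide $q$, and $\phi_0=g^q\phi_0=\phi_0g^{q/3}$ would give $g^{q/3}=1$. So $g$ has infinite order. Every nontrivial normal subgroup of $BS(1,3)=\mathbb Z[1/3]\rtimes\mathbb Z$ meets $\mathbb Z[1/3]$ nontrivially, and so contains a nonzero integer. Therefore $\langle g,h\rangle\cong BS(1,3)$.

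The identity $g^{3k+i}=g^ihg^kh^{-1}$ gives $|g^k|_{3V}\prec\log k$. The bound in $2V$ follows from Theorem \ref{distortion}. \qed

\medskip
Balls in a finitely generated group grow at most exponentially, so no element of infinite order satisfies $|g^k|=o(\log k)$. The bound for $n\ge3$ is therefore the best possible.

\end{document}
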